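# INADMISSIBILITY OF EQUIVARIANT ESTIMATORS OF THE ENTROPY AND GENERALIZED VARIANCE OF A NORMAL DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

The entropy of a multivariate normal distribution is determined by $\log|\Sigma|$. The usual estimator of this quantity and its standard improvements are equivariant under linear changes of coordinates. We show that in every dimension $p\ge2$ all such estimators are inadmissible, whether or not the mean is known. This includes the generalized Bayes estimators of Brewster–Zidek type.

The usual estimator and confidence interval can be improved without the sample mean. Under squared error, a closed-form improvement removes at least a fraction $1/e-o(1)$ of the risk at spherical covariance matrices as $p/n\to1$. For $p=2$ and known mean, a prior with the tails of the reference prior gives an explicit admissible minimax estimator.

## 1. Introduction.

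1.1. *The model and the questions.* Consider the canonical multivariate linear model, in which

$$X_{p\times q}\sim N(\mu,\Sigma\otimes I_q),\qquad S\sim\mathcal W_p(n,\Sigma) \tag{1}$$

are independent, $n\ge p$ is an integer, and $\mu$ and $\Sigma>0$ are unknown. A sample with unknown mean has $q=1$, and one with known mean has $q=0$. We estimate $\theta=\log|\Sigma|$ under a loss $W(\delta-\theta)$, and write $R(\mu,\Sigma,\delta)$ for the risk. The generalized variance is $e^\theta$, and the entropy is $\theta/2+(p/2)\log(2\pi e)$.

Call $\delta$ *equivariant* if, for all nonsingular $g$,

$$\delta(gX,gSg^t)=\delta(X,S)+\log(\det g)^2. \tag{2}$$

The equivariant estimators that ignore $X$ are $\log|S|-c$, and they have constant risk $r_n(c)$. The *usual estimator* is $\delta_0=\log|S|-c_n$, where $c_n$ minimizes $r_n$. For the standard losses it is minimax, by the theorem of [10] applied to the triangular group.

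We address two questions. Is $\delta_0$ admissible when the mean is known? Is any equivariant estimator admissible when the mean is unknown? For $p=1$ and quadratic loss, both answers are yes [5, 14]. We prove that both are no for every $p\ge2$.

1.2. *The losses under study.*

CONDITION 1. The function $W\ge0$ is nonincreasing on $(-\infty,0]$, nondecreasing on $[0,\infty)$ and not almost everywhere constant. The function $r_n$ is finite and attains its minimum.

CONDITION 2. Condition 1 holds, $W$ vanishes exactly at $0$, and $W(x)$ is a convex function of $x$ or of $e^x$.

Condition 2 covers squared and absolute error for the entropy. It also covers the quadratic loss $(e^x-1)^2$ and Stein's loss $e^x-x-1$ for the generalized variance. Condition 1 covers, in addition, the noncoverage loss $1\{|x|>h\}$.

1.3. *Earlier work.* Stein [19] improved on the usual estimator of a variance by using the sample mean, and Brewster and Zidek [4] found a smooth generalized Bayes version. Shorrock and Zidek [17] extended Stein's result to $|\Sigma|$. Sinha [18] gave a proof in triangular coordinates, and Sarkar [16] treated intervals.

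For the entropy, Misra, Singh and Demchuk [12] obtained estimators of both the Stein and the Brewster–Zidek type. They left open the problem of finding an admissible estimator, as is recalled in [7]. Mondal and Patra [13] have recently extended these constructions to other losses. The estimators of [12, 13, 17] satisfy (2), and all require $q\ge1$.

The closest result we know for $q=0$ is that of Rukhin and Sinha [15]. They treat $|\Sigma|$ as a product of gamma scales and obtain inadmissibility under quadratic loss for $p\ge4$. The same threshold occurs in estimating one coordinate of a location vector [1]. To our knowledge, neither the dimensions $p=2,3$ nor the admissibility of the multivariate Brewster–Zidek estimators had been settled.

1.4. *Eigenvalue repulsion and averaging over frames.* Our approach resembles that of Berger, Strawderman and Tang [2], who studied the estimation of means in hierarchical models. Write $\Sigma=H^tDH$, with $H$ orthogonal and $D=\operatorname{diag}(d_1,\dots,d_p)$. They observed that priors depending only on $|\Sigma|$ carry a factor $\prod_{i<j}(d_i-d_j)$, which drives the eigenvalues apart. They obtained admissible rules from priors that, like the reference prior of [21], omit this factor; Section 5 follows this lead. Their proofs fix $H$, reduce to one-dimensional integrals, and then average over $H$.

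The estimator $\delta_0$ is formal Bayes for the Jeffreys prior, which contains this factor, and fixing a frame shows how to improve on it. For a Wishart matrix with $N$ degrees of freedom, the first two Bartlett variables have $N$ and $N-1$ degrees of freedom. A simple reweighting changes both to $N-\frac12$, and this makes the determinant stochastically larger. The weight is unbounded in any one frame, but its average over frames is at most $1$. The average can therefore be used as the probability of lowering the estimate.

This average is one of Harish-Chandra's spherical functions [8]. Haar averaging of triangular procedures was used for the estimation of $\Sigma$ itself in [20].

1.5. *Summary and open problems.* Throughout, $p\ge2$. Theorem 3.1 improves on $\delta_0$, using $S$ alone, under any loss satisfying Condition 1. Theorem 3.3, the main result, shows that no equivariant estimator is admissible under Condition 2. Section 4 gives a closed-form improvement under squared error, with a gain that persists in high dimension. Section 5 gives an admissible improvement for $p=2$ and $q=0$.

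The explicit improvements are equivariant under rotations and scalar multiples, but they depend on the relative units of the coordinates. By Theorem 3.3, an admissible estimator must depend on the coordinate system in some way. We do not construct an admissible minimax estimator for $p\ge3$ or for $q\ge1$, and that problem remains open.

## 2. The spherical weight.

2.1. *Triangular coordinates.* Put $N=n+q$ and $A=S+XX^t=TT^t$, where $T=(t_{ij})$ is lower triangular with positive diagonal. Let $Y=\log|A|$ and $U=T^{-1}X$. Taking $g=T^{-1}$ in (2) shows that every equivariant estimator has the form

$$\delta=Y-\phi(U),\qquad \phi(HU)=\phi(U)\quad\text{for orthogonal }H. \tag{3}$$

NOTATIONAL CONVENTION. We write $E_M$ for expectation under $(\mu,\Sigma)=(M,I)$, $\|\cdot\|$ for the Frobenius norm, $dH$ for Haar probability measure and $\psi$ for the digamma function. The letter $C$ denotes positive constants.

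The following facts are standard. When $M=0$, the matrix $U$ and the entries of $T$ are independent, with $t_{ii}^2\sim\chi^2_{N-i+1}$ and $t_{ij}\sim N(0,1)$ for $i>j$. The law of $U$ is invariant under $U\mapsto HU$, and for $q\ge1$ it has a density that is positive near $0$. The likelihood ratio of $M$ to $0$ is

$$\exp\{\operatorname{tr}(TUM^t)-\|M\|^2/2\}. \tag{4}$$

For any positive definite $A=TT^t$, define

$$\omega(A)=(t_{22}/t_{11})^{1/2},\qquad \xi(A)=\int\omega(HAH^t)\,dH. \tag{5}$$

Both functions are scale invariant. Also $\omega(LAL^t)=\omega(LL^t)\,\omega(A)$ whenever $L$ is lower triangular with positive diagonal.

LEMMA 2.1. *We have $0<\xi\le1$.*

PROOF. By invariance, $H$ may be followed by a uniform rotation of the first two coordinates. Let $B$ be the leading $2\times2$ block of $HAH^t$. After the rotation, $\omega^2=|B|^{1/2}/(e^tBe)$, with $e$ uniform on the unit circle. This has mean $1$. Now apply the Cauchy–Schwarz inequality. $\square$

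LEMMA 2.2. *Let $j\ge0$ satisfy $j(y,HU)=j(y,U)$ for orthogonal $H$. Let $L_H$ be the lower Cholesky factor of $H\Sigma H^t$, and put $M_H=L_H^{-1}H\mu$. Then*

$$E_{\mu,\Sigma}[\xi(A)\,j(Y-\theta,U)]=\int\omega(H\Sigma H^t)\,E_{M_H}[\omega(A)\,j(Y,U)]\,dH. \tag{6}$$

PROOF. Fix $H$ and transform the data by $g=L_H^{-1}H$. The new data, marked by stars, have parameter $(M_H,I)$. We have $Y^*=Y-\theta$, and $U^*$ is $U$ multiplied on the left by the orthogonal matrix $(T^*)^{-1}gT$. Finally, $\omega(HAH^t)=\omega(H\Sigma H^t)\,\omega(A^*)$. Take expectations and integrate over $H$. $\square$

2.2. *Likelihood ratio lemmas.* We use the following consequence of the basic composition formula [9].

RESULT 2.3. If the ratio of two densities on the line is nondecreasing, it remains so after both are convolved with the same log-concave density.

The logarithm of a chi-squared variable has a log-concave density. Let $f$ be the density of $Y$ when $M=0$.

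LEMMA 2.4. (a) *The function $\ell(y)=E_0[\omega(A)\mid Y=y]$ is continuous and strictly increasing, and $0<\ell\le1$.*

(b) *Let $w$ be either $1$ or $\omega$. For a $p\times p$ matrix $B$, let $e(T,B)$ be the average of $\exp\operatorname{tr}(TJB)$ over diagonal sign matrices $J$. Then*

$$k(y)=\frac{E_0[w(A)e(T,B)\mid Y=y]}{E_0[w(A)\mid Y=y]}$$

*is positive and nondecreasing.*

PROOF. (a) Put $v=t_{11}t_{22}$ and $x=\log(t_{11}/t_{22})$, so that $\omega=e^{-x/2}$. Given $v$, the density of $x$ is proportional to $e^{x/2-v\cosh x}$. Substituting $z=2\sqrt v\sinh(x/2)$ gives

$$E_0[\omega\mid v]=\frac{\int e^{-v\cosh x}\,dx}{\int\cosh(x/2)\,e^{-v\cosh x}\,dx}=E\Big(1+\frac{Z^2}{4v}\Big)^{-1/2},\qquad Z\sim N(0,1).$$

This is strictly increasing in $v$ and less than $1$. Since $Y=2\log v+\sum_{i\ge3}\log t_{ii}^2$, Result 2.3 shows that $\ell$ is nondecreasing. It is not constant, because weighting by $\omega$ strictly increases the mean of $Y$.

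Up to normalization, $f$ and $\ell f$ are both densities of sums of independent log chi-squared variables. They are positive, and they are real analytic because their Fourier transforms decay exponentially. Hence $\ell$ is analytic, and so it is strictly increasing.

(b) Integrating out the $t_{ij}$ with $i>j$ turns $e(T,B)$ into a constant multiple of $\prod_i\cosh(t_{ii}B_{ii})$. This is a power series in the $t_{ii}^2$ with nonnegative coefficients. Under the weight $w$ the $t_{ii}^2$ are independent chi-squared variables, and each monomial raises their degrees of freedom. Apply Result 2.3 one coordinate at a time, and sum over the monomials. $\square$

Define

$$r_N(c)=E_0W(Y-c),\qquad \tilde r_N(c)=E_0[\omega(A)W(Y-c)]\le r_N(c).$$

These are finite under Condition 1, since $|A|^{q/2}\le C\exp(\operatorname{tr}A/4)$ and the latter factor only rescales a Wishart law. Similarly, $\operatorname{tr}(TB)\le\operatorname{tr}A/4+\|B\|^2$ gives, for $w=1$ or $w=\omega$,

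$$E_0[w(A)W(Y-c)e^{\operatorname{tr}(TB)}]\le 2^{Np/2}e^{\|B\|^2}\,r_N(c-p\log2). \tag{7}$$

LEMMA 2.5. *Under Condition 1, $\tilde r_N$ is continuously differentiable, and $\tilde r_N'(c_N)<0$ at any minimizer $c_N$ of $r_N$.*

PROOF. Take $W$ right continuous, which changes no risk. The Stieltjes measure $dW$ is nonpositive on $(-\infty,0)$ and nonnegative on $(0,\infty)$. Its total variation on $(y-1,y]$ is at most $W(y-1)+W(y)$. Hence, for every $c$,

$$\int\!\!\int_0^1f(x+c+s)\,ds\,|dW|(x)<\infty.$$

Now $Y$ is the sum of $p\log\operatorname{tr}A$, whose density is proportional to $\exp(Ny/2-e^{y/p}/2)$, and an independent variable. Therefore $f(y+s)\le e^{Ns/2}f(y)$ for $s\ge0$. It follows that $\sup_{|s|\le1}f(x+c+s)$ is $|dW|$-integrable. Fubini's theorem and dominated convergence give the continuous derivatives

$$r_N'(c)=-\int f(x+c)\,dW(x),\qquad \tilde r_N'(c)=-\int(\ell f)(x+c)\,dW(x).$$

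Since $r_N'(c_N)=0$,

$$\tilde r_N'(c_N)=-\int[\ell(x+c_N)-\ell(c_N)]\,f(x+c_N)\,dW(x)\le0.$$

By Lemma 2.4(a), equality requires $dW$ to be concentrated at $0$. Then $r_N'(c_N)=0$ would force $dW=0$, contrary to Condition 1. $\square$

## 3. Inadmissibility.

3.1. *The usual estimator and interval.*

THEOREM 3.1. *Assume Condition 1 and $n\ge p\ge2$. For all sufficiently small $b>0$, the estimator $\delta_b=\delta_0-b\,\xi(S)$ has strictly smaller risk than $\delta_0$ at every parameter point.*

PROOF. We may take $q=0$. Put $\tau=\operatorname{tr}(\Sigma^{-1}S)$ and $V=\log|S|-\theta-p\log\tau$. Then $\tau$ is independent of $S/\tau$, and hence of $(V,\xi(S))$. The density of $p\log\tau$ is $g(y)\propto\exp(ny/2-e^{y/p}/2)$. From this formula,

$$|g^{(i)}(y+t)|\le Cg(y-1),\qquad i=0,1,2,\quad -\tfrac12\le t\le1.$$

Thus $\overline W(v)=EW(v+p\log\tau-c_n)$ is twice differentiable, and $|\overline W^{(i)}(v-t)|\le C\,\overline W(v+1)$ for the same $i$ and $t$. For $b\le1$, Taylor's theorem and $\xi^2\le\xi$ give

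$$R(\Sigma,\delta_b)-r_n(c_n)\le-b\,E[\xi(S)\overline W'(V)]+Cb^2E[\xi(S)\overline W(V+1)].$$

By Lemma 2.2, $E[\xi(S)\overline W(V+t)]=\xi(\Sigma)\,\tilde r_n(c_n-t)$. The bounds above allow differentiation at $t=0$. Hence

$$R(\Sigma,\delta_b)-r_n(c_n)\le\xi(\Sigma)\{b\,\tilde r_n'(c_n)+Cb^2\,\tilde r_n(c_n-1)\}.$$

The expression in braces does not involve $\Sigma$. By Lemma 2.5 it is negative for small $b$. $\square$

COROLLARY 3.2. *Let $[a_1|S|,a_2|S|]$ have the highest coverage of $|\Sigma|$ among intervals of this form with a given ratio $a_2/a_1>1$. For small $b>0$, multiplying both endpoints by $e^{-b\xi(S)}$ gives an interval that is shorter for every sample and has higher coverage for every $\Sigma$.*

PROOF. Take $W(x)=1\{|x|>\frac12\log(a_2/a_1)\}$. $\square$

3.2. *All equivariant estimators.*

THEOREM 3.3. *Assume Condition 2, $n\ge p\ge2$ and $q\ge0$. Then every equivariant estimator of $\log|\Sigma|$ is inadmissible.*

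We begin with three reductions.

First, it suffices to find a dominating rule that reports some $\delta_1$ with a data-dependent probability $w$, and otherwise reports $\delta$. By convexity, either $(1-w)\delta+w\delta_1$ or $\log\{(1-w)e^\delta+we^{\delta_1}\}$ is then a nonrandomized rule that does at least as well.

Second, it suffices to obtain strict improvement wherever $\delta$ has finite risk. If there is no such point, $\delta_0$ dominates.

Third, $r_N$ and $\tilde r_N$ are strictly convex in $c$ or in $e^{-c}$, because $f$ and $\ell f$ are positive. Also $r_N$ decreases for large negative $c$ and increases for large positive $c$, so it has a unique minimizer $c_N$. By Lemma 2.5 we can fix $\tilde c>c_N$ such that $\tilde r_N$ is strictly decreasing on $(-\infty,\tilde c]$.

Now write $\delta$ as in (3). There are two cases.

3.2.1. *Case 1: $P_0(\phi(U)<\tilde c)>0$.* With probability $\xi(A)$, replace $\phi$ by $\max(\phi,\tilde c)$. This is the truncation of [18, 19], carried out under the weight $\omega$. The change in risk is $E_{\mu,\Sigma}[\xi(A)(j_1-j_2)(Y-\theta,U)]$, where

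$$j_1(y,U)=1\{\phi<\tilde c\}W(y-\tilde c),\qquad j_2(y,U)=1\{\phi<\tilde c\}W(y-\phi).$$

By Lemma 2.2, it is enough to show that $E_M[\omega j_1]\le E_M[\omega j_2]$ for every $M$, with strict inequality when the right side is finite.

Use (4), and average over the sign changes $U\mapsto JU$. These preserve $\phi$ and the null law of $U$. Given $U$ with $\phi=\phi(U)<\tilde c$, the difference is then $e^{-\|M\|^2/2}$ times

$$\int[W(y-\tilde c)-W(y-\phi)]\,k(y)\,\ell(y)f(y)\,dy, \tag{8}$$

where $k$ comes from Lemma 2.4(b) with $w=\omega$ and $B=UM^t$. The integral exists by (7).

The bracket is nonnegative for $y\le\phi$, nonincreasing on $[\phi,\tilde c]$ and nonpositive for $y\ge\tilde c$. Let $y_0$ be a point at which it changes sign. Since $k$ is nondecreasing, (8) is at most

$$k(y_0)\,[\tilde r_N(\tilde c)-\tilde r_N(\phi)]<0.$$

Integrating over $U$ settles Case 1.

3.2.2. *Case 2: $\phi(U)\ge\tilde c$ almost surely.* If $q=0$, then $\phi$ is constant and $\delta_0$ dominates. Suppose that $q\ge1$.

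Under $M=0$, let $G=TH$, where $H$ is an independent Haar matrix. Then $Y=\log(\det G)^2$, and $G$ has density proportional to $|\det G|^{N-p}e^{-\|G\|^2/2}$. Define

$$\Psi_B(c)=E_0[W(Y-c)e^{\operatorname{tr}(GB)}].$$

By (4) and invariance, a rule of the form (3) has risk

$$e^{-\|M\|^2/2}\,E_0\Psi_{UM^t}(\phi(U)),\qquad M=\Sigma^{-1/2}\mu. \tag{9}$$

By (7), $\Psi_B(c)\le Ce^{\|B\|^2}$, uniformly for $c$ in a bounded set.

*Small $B$.* As $B\to0$, $\Psi_B(c)\to r_N(c)$. Also $r_N(c_N)<r_N(\tilde c)$, and $\Psi_B$ is convex in $c$ or in $e^{-c}$. So there are $\eta,\beta>0$ such that

$$\Psi_B(c_N)-\Psi_B(c)\le-\eta\qquad\text{for }\|B\|\le\beta,\ c\ge\tilde c. \tag{10}$$

*Large $B$.* Choose $K$ and $\epsilon_0>0$ so that $\mathcal E=\{\phi(U)\le K,\ \|U\|>\epsilon_0\}$ has positive probability. We claim that, for some $C_1,C_2>0$,

$$\Psi_B(c+1)-\Psi_B(c)\le C_1-C_2e^{\|B\|^2/2}\qquad\text{for all }B\text{ and }\tilde c\le c\le K. \tag{11}$$

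Let $Z$ be a standard Gaussian $p\times p$ matrix. The law of $|\det(B+Z)|$ depends only on the singular values of $B$, so take $B$ diagonal with nonnegative entries. Given all columns but the $i$th, the determinant is normal. Its mean is proportional to $B_{ii}$, and its variance does not involve $B_{ii}$. Hence $|\det(B+Z)|$ is stochastically increasing in each singular value. Keeping only the largest singular value shows that it tends to infinity in probability as $\|B\|\to\infty$.

Let $P^B$ be the law of $G$ tilted by $e^{\operatorname{tr}(GB)}$. Completing the square shows that $P^B$ is the law of $B^t+Z$ weighted by $|\det|^{N-p}$. Consequently $Y\to\infty$ in $P^B$-probability, and

$$E_0e^{\operatorname{tr}(GB)}=e^{\|B\|^2/2}\,\frac{E|\det(B+Z)|^{N-p}}{E|\det Z|^{N-p}}\ge e^{\|B\|^2/2}.$$

For $c\le K$, Condition 2 gives

$$W(y-c)-W(y-c-1)\ge W(1)\,1\{y\ge K+1\}-h(y),$$

where $h(y)=W(y-K-1)1\{y<K+1\}$ is nonincreasing. Apply Lemma 2.4(b) with $w=1$ and the matrix $HB$, and average over $H$. This shows that $Y$ is stochastically larger under $P^B$ than under $P^0$. Thus $h(Y)$ is uniformly integrable over $B$, and its $P^B$-mean tends to $0$.

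For large $\|B\|$, the left side of (11) is therefore at most $-\frac12W(1)e^{\|B\|^2/2}$. For the remaining $B$ it is bounded. This proves (11).

*The improvement.* Let $\mathcal E_\epsilon=\{\|U\|\le\epsilon\}$, with $\epsilon<\epsilon_0$. On $\mathcal E_\epsilon$, replace $\phi$ by $c_N$. On $\mathcal E$, replace $\phi$ by $\phi+1$ with probability

$$w=\frac{\eta\,P_0(\mathcal E_\epsilon)}{2C_1P_0(\mathcal E)},$$

which is less than $1$ for small $\epsilon$.

Since $U$ has a density, $E_0[U^tU\mid\mathcal E]$ is positive definite. By Jensen's inequality there is $\gamma>0$, not depending on $\epsilon$, such that

$$E_0[e^{\|UM^t\|^2/2}\mid\mathcal E]\ge e^{\gamma\|M\|^2}.$$

Multiply the change in risk by $e^{\|M\|^2/2}/P_0(\mathcal E_\epsilon)$, and use (9)–(11). If $\epsilon\|M\|\le\beta$, the result is at most $-\eta+\eta/2<0$. If $\|M\|>\beta/\epsilon$, it is at most

$$Ce^{\epsilon^2\|M\|^2}+\frac\eta2-\frac{\eta C_2}{2C_1}\,e^{\gamma\|M\|^2}.$$

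For small enough $\epsilon$, this is negative for all such $M$. The proof of Theorem 3.3 is complete. $\square$

3.2.3. *The standard improvements.* Under squared error one may take $\tilde c$ to be the $\omega$-weighted mean of $Y$, namely

$$\tilde c=c_N+2\psi\Big(\frac N2-\frac14\Big)-\psi\Big(\frac N2\Big)-\psi\Big(\frac{N-1}2\Big).$$

For the estimators of Stein and Brewster–Zidek type in [12], $\phi(U)\to c_N$ as $U\to0$. They therefore fall under Case 1, and each such $\delta$ is dominated by

$$\delta-\xi(A)\max\{0,\ \delta-\log|A|+\tilde c\}.$$

## 4. The size of the improvement.

4.1. *Preliminary lemmas.* From now on $W(x)=x^2$. Put $a_i=(n-i+1)/2$. Then $\delta_0=\log|S|-p\log2-\sum_i\psi(a_i)$ is unbiased. Write $\varepsilon=\delta_0-\theta$ for its error and $R_0=\sum_i\psi'(a_i)$ for its risk.

Let $\Lambda(S)=|S|/(\operatorname{tr}S/p)^p$ be the sphericity statistic. Its moments at $\Sigma=I$ are

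$$m(t)=p^{pt}\,\frac{\Gamma(np/2)}{\Gamma(np/2+pt)}\prod_{i=1}^p\frac{\Gamma(a_i+t)}{\Gamma(a_i)}.$$

Define

$$\kappa(t)=\psi(a_1-(p-1)t)+\sum_{i=2}^p\psi(a_i+t)-\sum_{i=1}^p\psi(a_i).$$

This function is strictly concave and vanishes at $0$ and $\frac12$. Hence it is positive on $(0,\frac12)$.

Let $G^\alpha$ be a vector of $p$ independent Gamma$(\alpha)$ variables, and let $\bar G^\alpha=G^\alpha/\sum_jG_j^\alpha$. For $\alpha<\alpha'$ we use the coupling

$$G_j^\alpha=B_jG_j^{\alpha'},\qquad B_j\sim\operatorname{Beta}(\alpha,\alpha'-\alpha), \tag{12}$$

in which the $B_j$ are independent of each other and of $G^{\alpha'}$.

LEMMA 4.1. *For $0<t<\frac12$,*

$$E_\Sigma[\varepsilon\Lambda^t]\ge\kappa(t)\,E_\Sigma\Lambda^t,\qquad E_\Sigma\Lambda^t\ge m(t)\Lambda(\Sigma)^t.$$

PROOF. Treat $n$ as a real variable, and put $\alpha=n/2+t>pt$. Absorbing $|S|^t$ into the Wishart density gives

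$$E_\Sigma\Lambda^t=p^{pt}|\Sigma|^t\prod_i\frac{\Gamma(a_i+t)}{\Gamma(a_i)}\;I(\alpha),\qquad I(\alpha)=E\Big(\sum_jd_jG_j^\alpha\Big)^{-pt}. \tag{13}$$

Apply Jensen's inequality to (12), with weights proportional to $d_jG_j^{\alpha'}$. This gives $I(\alpha)\le E[B_1^{-pt}]\,I(\alpha')$. Equivalently, $I(\alpha)\Gamma(\alpha)/\Gamma(\alpha-pt)$ is nondecreasing, so

$$(\log I)'(\alpha)\ge\psi(\alpha-pt)-\psi(\alpha).$$

The score of the Wishart density with respect to $n/2$ is $\varepsilon$. Logarithmic differentiation of (13) now gives the first inequality.

Formula (13) also gives $E_\Sigma\Lambda^t=m(t)|\Sigma|^tE(\sum_jd_j\bar G_j^\alpha)^{-pt}$. The second inequality follows from Jensen's inequality. $\square$

LEMMA 4.2. *The ratio $E_\Sigma\Lambda^t/m(t)$ is nonincreasing in $t\ge0$.*

PROOF. The density of $S/\operatorname{tr}S$ under $\Sigma$, relative to that under $I$, is $|\Sigma|^{-n/2}\{\operatorname{tr}(\Sigma^{-1}S)/\operatorname{tr}S\}^{-np/2}$. Hence, with $\alpha=n/2+t$, the ratio equals $|\Sigma|^{-n/2}E\Phi(\bar G^\alpha)$, where $\Phi(x)=(\sum_jx_j/d_j)^{-np/2}$ on the simplex.

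Extend $\Phi$ to be homogeneous of degree one. The extension is convex, and $E\Phi(G^\alpha)=p\alpha\,E\Phi(\bar G^\alpha)$. By (12) and Jensen's inequality, $E\Phi(G^\alpha)\ge(\alpha/\alpha')E\Phi(G^{\alpha'})$. Thus $E\Phi(\bar G^\alpha)\ge E\Phi(\bar G^{\alpha'})$. (This convex ordering of Dirichlet laws is known; see [11].) $\square$

4.2. *A closed-form estimator.*

THEOREM 4.3. *Let $n\ge p\ge2$ and $0<t<\frac12$. The estimator*

$$\delta^{(t)}=\delta_0-\frac{\kappa(t)\,m(t)}{m(2t)}\,\Lambda(S)^t$$

*satisfies, for every $\Sigma$,*

$$R(\Sigma,\delta^{(t)})\le R_0-\kappa(t)^2e^{-t^2R_0}\Lambda(\Sigma)^t. \tag{14}$$

PROOF. Put $b=\kappa(t)m(t)/m(2t)$. By Lemmas 4.1 and 4.2, the change in risk is

$$-2bE_\Sigma[\varepsilon\Lambda^t]+b^2E_\Sigma\Lambda^{2t}\le-b\,\kappa(t)E_\Sigma\Lambda^t\le-\kappa(t)^2\frac{m(t)^2}{m(2t)}\Lambda(\Sigma)^t.$$

Since $m(0)=1$ and $(\log m)''\le R_0$ on $[0,\infty)$, we have $m(2t)/m(t)^2\le e^{t^2R_0}$. $\square$

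COROLLARY 4.4. *Let $n\to\infty$, with $\Sigma$ proportional to $I$.*

(a) *If $p/n\to y\in(0,1)$, then $R_0\to-2\log(1-y)$ and*

$$\liminf\,\{R_0-R(\Sigma,\delta^{(1/4)})\}\ge(1-y)^{1/8}\Big(\log\frac{1-y/2}{\sqrt{1-y}}\Big)^2>0.$$

(b) *If $p/n\to1$ and $t=R_0^{-1/2}$, then $\limsup R(\Sigma,\delta^{(t)})/R_0\le1-1/e$.*

PROOF. In (a), the expansions of $\psi$ and $\psi'$ give the limit of $R_0$, and also $\kappa(t)\to-2t\log(1-y)+\log(1-2yt)$.

In (b), $R_0\ge\sum_i1/a_i\to\infty$, while $\sum_i|\psi''(a_i)|$ and $p\,\psi'(n/4)$ stay bounded. Hence $\kappa(t)=tR_0+O(t)$.

Both claims now follow from (14). $\square$

## 5. An admissible improvement in two dimensions.

5.1. *The prior and its marginal.* Let $p=2$ and $q=0$. Write $s=S/|S|^{1/2}$ and $\sigma=\Sigma/|\Sigma|^{1/2}$. The positive definite matrices of determinant one form the hyperbolic plane, in which $[s,\sigma]=\frac12\operatorname{tr}(\sigma^{-1}s)$ is the hyperbolic cosine of the distance. In polar coordinates about $\sigma$, the area element is $d\beta\,d(\text{angle})$, where $\beta=[s,\sigma]$. The Jeffreys measure $|\Sigma|^{-3/2}d\Sigma$ is proportional to $d\theta$ times area. Put

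$$z=z(s)=[s,I]=\frac{\operatorname{tr}S}{2|S|^{1/2}}.$$

Let $\mathcal A_\beta g(\sigma)$ be the mean of $g$ over the circle $[s,\sigma]=\beta$, and let

$$\mathcal K_n=\int_1^\infty(n-1)\beta^{-n}\mathcal A_\beta\,d\beta.$$

The joint density of $y=(|S|/|\Sigma|)^{1/2}$ and $s$ is proportional to $y^{n-1}e^{-y[s,\sigma]}$. It follows that $E[\varepsilon\mid s]=2/(n-1)-2\log[s,\sigma]$. So, for bounded $g$,

$$E_\Sigma g(s)=\mathcal K_ng(\sigma),\qquad E_\Sigma[\varepsilon g(s)]=2\dot{\mathcal K}_ng(\sigma), \tag{15}$$

where the dot denotes differentiation of the kernel in $n$.

Let $Q_l$ be the Legendre function of the second kind. Define the positive measure $\nu(d\beta)=-2Q_{n-2}'(\beta)\,d\beta$ on $(1,\infty)$. Its density is of order $(\beta-1)^{-1}$ near $1$ and of order $\beta^{-n}$ at infinity.

LEMMA 5.1. *The operators $\mathcal A_\beta$ and $\mathcal K_n$ commute. For bounded $g$,*

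$$2\dot{\mathcal K}_ng=\int(\mathcal K_ng-\mathcal A_\beta\mathcal K_ng)\,\nu(d\beta).$$

The proof is given in the Appendix.

For $a\ge0$, let $h_a=1/(a+z)$. By the hyperbolic law of cosines, $\mathcal A_\gamma h_a$ is the mean over $\vartheta$ of $\{a+z\gamma-\sqrt{(z^2-1)(\gamma^2-1)}\cos\vartheta\}^{-1}$. Therefore

$$\mathcal A_\gamma h_a=(z^2+a^2+\gamma^2+2za\gamma-1)^{-1/2}. \tag{16}$$

In particular,

$$\mathcal A_\gamma h_1=h_\gamma,\qquad \mathcal A_\gamma h_0\le h_0,\qquad \mathcal K_2h_0=\int_1^\infty\frac{d\beta}{\beta^2\sqrt{z^2+\beta^2-1}}=h_1. \tag{17}$$

To define the prior, let $Z_1,\dots,Z_n$ be independent $N_2(0,I)$ vectors, and let $L$ be the lower Cholesky factor of $\sum_iZ_iZ_i^t$. Put

$$B=L^{-1}(Z_1Z_1^t+Z_2Z_2^t)(L^{-1})^t,\qquad \gamma_n=\frac{\operatorname{tr}B}{2|B|^{1/2}}.$$

The matrix $B$ is independent of $L$ and has an orthogonally invariant law. Hence $\mathcal K_2=\mathcal K_n\,E\mathcal A_{\gamma_n}$.

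Let $\pi$ have density $\varpi=E\mathcal A_{\gamma_n}h_0$ with respect to the Jeffreys measure. By (17),

$$\varpi\le h_0,\qquad \mathcal K_n\varpi=h_1. \tag{18}$$

In the coordinates of Section 1.4, with $d_1>d_2$,

$$\pi(H,D)\propto\frac1{d_1d_2}\;E\,\frac{d_1-d_2}{\sqrt{(d_1-d_2)^2+4\gamma_n^2d_1d_2}}. \tag{19}$$

This is the reference prior $1/(d_1d_2)$, multiplied by a bounded factor that tends to $1$ as the eigenvalues separate.

5.2. *Dominance and admissibility.*

THEOREM 5.2. *Let $p=2$, $q=0$ and $n\ge2$. The posterior mean of $\theta$ under (19) is*

$$\delta^\pi=\delta_0-u,\qquad u=\int_1^\infty\frac{\beta-1}{\beta+z}\,\nu(d\beta). \tag{20}$$

*Under squared error, $\delta^\pi$ is admissible and has strictly smaller risk than $\delta_0$ at every $\Sigma$.*

For example, $n=2$ gives $u=2\log\{(1+z)/2\}/(z-1)$.

PROOF. *The posterior mean.* The posterior density of $(y,\sigma)$ is proportional to $y^{n-1}e^{-y[s,\sigma]}\varpi(\sigma)$, and $[s,\sigma]$ is symmetric. By Lemma 5.1, (17) and (18),

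$$E[\varepsilon\mid S]=\frac{2\dot{\mathcal K}_n\varpi}{\mathcal K_n\varpi}=\int\frac{h_1-h_\beta}{h_1}\,\nu(d\beta)=u.$$

This proves (20). Note that $u$ is bounded.

*Dominance.* Write $x=z+1$, $b=\beta-1$ and $c=\gamma-1$. By (16),

$$\mathcal A_\gamma h_\beta=\{(x+b+c)^2+2(z-1)bc\}^{-1/2}\le\frac1{x+b+c}.$$

Hence $h_\beta-\mathcal A_\gamma h_\beta\ge c/\{(x+b)(x+b+c)\}$. Since $u=\int b\,h_\beta\,\nu(d\beta)$, symmetrizing in $\beta$ and $\gamma$ gives

$$2\int(u-\mathcal A_\gamma u)\,\nu(d\gamma)\ge\iint\frac{bc}{(x+b)(x+c)}\cdot\frac{2x+b+c}{x+b+c}\,\nu(d\beta)\,\nu(d\gamma)>u^2.$$

Apply $\mathcal K_n$, and use (15), Lemma 5.1 and Tonelli's theorem. The result is $2E_\Sigma[\varepsilon u]>E_\Sigma u^2$, which says that $R(\Sigma,\delta^\pi)<R_0$.

*Admissibility.* We use Blyth's method [3], in the form developed in [6]. Let $\Delta$ be the largest absolute value of the logarithms of the eigenvalues of $\Sigma^{-1}S$. Thus $\Delta=|\log y|+\operatorname{arccosh}[s,\sigma]$.

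By (17) and (18), $\mathcal A_\beta\varpi\le h_0\le2h_1=2\mathcal K_n\varpi$. So, for every $S$, the posterior density of $(y,[s,\sigma])$ is at most twice its sampling density. Under sampling, $[s,\sigma]$ has density $(n-1)\beta^{-n}$, and $y[s,\sigma]$ is an independent Gamma$(n)$ variable. It follows that

$$\sup_SE[e^{\Delta/3}\mid S]<\infty. \tag{21}$$

Let $\rho(\Sigma)=1+\max_i|\log d_i|$, and let $g_\eta=\exp(-\rho^\eta)$ for $0<\eta\le\frac14$. In the coordinates $(\log d_1,\log d_2)$, the prior (19) has bounded density. Hence $g_\eta\pi$ is a finite measure.

The marginal of $S$ has density proportional to $h_1$ with respect to the Jeffreys measure. It therefore also has bounded density in its log-eigenvalues. This is the step at which the reference-prior tails are needed.

Write $g_\eta(\Sigma)=g_\eta(S)e^v$ and $\zeta=\eta\rho(S)^{\eta-1}\le\eta$. We have $|\rho(\Sigma)-\rho(S)|\le\Delta$, and so $\rho(\Sigma)\ge\rho(S)/(1+\Delta)$. Consequently $|v|\le\min\{\eta\Delta,\ \zeta\Delta(1+\Delta)\}$, and

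$$|e^v-1|\le\zeta\,\Delta(1+\Delta)e^{\Delta/4}.$$

Also $|\theta-\delta^\pi|\le C(1+\Delta)$ and $E[\theta-\delta^\pi\mid S]=0$. By (21), for small $\eta$,

$$\frac{\{E[g_\eta(\Sigma)(\theta-\delta^\pi)\mid S]\}^2}{E[g_\eta(\Sigma)\mid S]}\le C\,g_\eta(S)\,\zeta^2.$$

The integral of the left side against the marginal is the excess Bayes risk of $\delta^\pi$ under $g_\eta\pi$. This excess is therefore at most

$$C\eta^2\int_1^\infty\rho^{2\eta-1}e^{-\rho^\eta}\,d\rho\le C\eta. \tag{22}$$

Suppose that $\delta'$ dominates $\delta^\pi$. By strict convexity, $(\delta'+\delta^\pi)/2$ has strictly smaller risk than $\delta^\pi$ at every $\Sigma$. Since $g_\eta\ge e^{-\rho}$, its integrated gain under $g_\eta\pi$ is bounded below by a positive constant. This contradicts (22) as $\eta\to0$. $\square$

## APPENDIX

PROOF OF LEMMA 5.1. We use the following standard facts from [8]. On radial functions the Laplacian is $\mathcal L=\frac d{d\beta}(\beta^2-1)\frac d{d\beta}$. For $\lambda\ge\frac14$, let $P_\lambda$ be the regular solution of $\mathcal LP=-\lambda P$ with $P(1)=1$. Then $|P_\lambda|\le1$. An integrable radial function $k$ is determined by its transform $\hat k(\lambda)=\int_1^\infty kP_\lambda\,d\beta$. The operators $\mathcal A_\beta$ commute with one another, and $\mathcal A_\beta$ multiplies the transform by $P_\lambda(\beta)$.

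Let $k_n=(n-1)\beta^{-n}$ and $b_n=n(n-1)$. Direct calculation gives

$$\mathcal Lk_n=b_n(k_n-k_{n+2}). \tag{23}$$

By the divergence theorem,

$$\mathcal A_\beta k_n-k_n=\int_1^\beta\frac1{\gamma^2-1}\int_1^\gamma\mathcal A_t\mathcal Lk_n\,dt\,d\gamma.$$

The $L^1$ norm of this function is at most $C\log\{(1+\beta)/2\}$. Hence $\int(k_n-\mathcal A_\beta k_n)\,\nu(d\beta)$ converges in $L^1$. It remains to show that its transform is $2\,\partial\hat k_n/\partial n$.

Integrating (23) by parts against $P_\lambda$ gives $\hat k_n=b_n\hat k_{n+2}/(b_n+\lambda)$ for real $n>1$. Also $\hat k_n\to1$ as $n\to\infty$. With $j$ running over $n,n+2,n+4,\dots$, we obtain

$$\hat k_n=\prod_j\frac{b_j}{b_j+\lambda},\qquad 2\frac{\partial}{\partial n}\log\hat k_n=\sum_j2(2j-1)\Big(\frac1{b_j}-\frac1{b_j+\lambda}\Big).$$

Now $\mathcal LQ_{j-1}=b_jQ_{j-1}$, and $(\beta^2-1)Q_{j-1}'\to-1$ as $\beta\to1$. Green's identity gives

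$$\int_1^\infty Q_{j-1}\,d\beta=\frac1{b_j},\qquad \int_1^\infty Q_{j-1}P_\lambda\,d\beta=\frac1{b_j+\lambda}.$$

The recurrence $(2j-1)Q_{j-1}=Q_j'-Q_{j-2}'$ telescopes to $\sum_j2(2j-1)Q_{j-1}=-2Q_{n-2}'$. Since $Q_{j-1}>0$ and $1-P_\lambda\ge0$, we may sum under the integral to get

$$2\frac{\partial\hat k_n}{\partial n}=\hat k_n\int(1-P_\lambda(\beta))\,\nu(d\beta).$$

The two kernels therefore agree, and convolving with $g$ proves the lemma. $\square$
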